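# Extrapolation from scalar weights to matrix weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an inequality which holds in every direction for scalar Muckenhoupt weights also holds for matrix Muckenhoupt weights. The theorem applies to every Muckenhoupt basis with the reverse Hölder property, including the multiparameter and Zygmund bases. We also settle three problems of Cruz-Uribe and Şirin: the Zygmund basis is a matrix Muckenhoupt basis; off-diagonal extrapolation holds for the full matrix class $\mathcal A_{p,q}$; and there is a Muckenhoupt basis that is not a matrix Muckenhoupt basis.

## 1. Introduction

### 1.1 Definitions

A *basis* $\mathcal B$ is a family of nonempty open subsets of $\mathbb R^n$ of finite measure. Write
$$\langle h\rangle_{a,B}=\Big(\frac1{|B|}\int_B|h|^a\Big)^{1/a},\qquad Mh(x)=\sup_{x\in B\in\mathcal B}\langle h\rangle_{1,B},\qquad [u]_{A_t}=\sup_{B\in\mathcal B}\langle u\rangle_{1,B}\langle u^{-1}\rangle_{\frac1{t-1},B}.$$

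We call $\mathcal B$ a *Muckenhoupt basis* if, for all $1<t<\infty$ and $K\ge1$, the operator $M$ is bounded on $L^t(u\,dx)$ uniformly over $[u]_{A_t}\le K$. We call it *regular* if, in addition, these weights satisfy
$$\langle u\rangle_{1+\delta,B}\le C\langle u\rangle_{1,B}\qquad(B\in\mathcal B),\tag{RH}$$
with $\delta>0$ and $C$ depending only on $\mathcal B,t,K$.

The following bases are regular:

* cubes;
* the multiparameter bases of products of cubes, with any number of factors;
* the Zygmund basis of axis-parallel rectangles in $\mathbb R^3$ with side lengths $(a,b,ab)$.

For the Muckenhoupt property see [GR, F, FP]. Each member of these bases splits into a fixed number of smaller congruent members; a Zygmund rectangle splits into $2\times2\times4$. Iteration gives a tree isomorphic to the dyadic subcubes of a cube, so (RH) is the classical dyadic reverse Hölder inequality.

A *matrix weight* is a measurable map $W:\mathbb R^n\to GL_d(\mathbb R)$. Put
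$$k(x,y)=\|W(x)W(y)^{-1}\|.$$
Replacing $W$ by $(W^*W)^{1/2}$ changes neither $k$ nor $|Wf|$, so positivity need not be assumed. Complex weights are included by identifying $\mathbb C^d$ with $\mathbb R^{2d}$.

For $0<r<q<\infty$ define
$$\frac1{\tilde q}=\frac1r-\frac1q,\qquad [W]_{q;r}=\sup_{B\in\mathcal B}\Big(\frac1{|B|}\int_B\langle k(x,\cdot)\rangle_{\tilde q,B}^q\,dx\Big)^{1/q}.$$
For $r=1$ this defines the usual matrix class $\mathcal A_q$. For $1/r=1/q+1/p'$ it defines the off-diagonal class $\mathcal A_{p,q}$. For scalar weights it equals $\sup_B\langle w\rangle_{q,B}\langle w^{-1}\rangle_{\tilde q,B}$, which we also use when $q=r$ or $q=\infty$. For $r<q<\infty$,
$$[w^q]_{A_{q/r}}=[w]_{q;r}^q,\qquad [w^{-\tilde q}]_{A_{\tilde q/r}}=[w]_{q;r}^{\tilde q}.\tag{1}$$

Following [CS], $\mathcal B$ is a *matrix Muckenhoupt basis* if the Christ–Goldberg operator
$$M_Wf(x)=\sup_{x\in B\in\mathcal B}\frac1{|B|}\int_B|W(x)W(y)^{-1}f(y)|\,dy$$
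is bounded on $L^p$ for all $d$, $1<p<\infty$ and $W\in\mathcal A_p$, with a bound controlled by the characteristic of $W$.

### 1.2 Previous results

Bownik and Cruz-Uribe [BC] proved Rubio de Francia extrapolation for matrix weights on cubes. Vuorinen [V] treated two parameters. Cruz-Uribe and Şirin [CS] treated all matrix Muckenhoupt bases and showed that these include the multiparameter bases. All these theorems assume an estimate for *matrix* weights at the initial exponent.

The best result I know that starts from scalar weights is due to Laukkarinen and Lorist [LL]. They proved that sparse domination implies convex body domination. As a consequence, a linear operator with scalar $A_p$ bounds *for cubes* has matrix $A_p$ bounds, and its commutators satisfy Bloom estimates.

That route is specific to one parameter, since the natural sparse bound already fails for the strong maximal function [BCOR]. In several parameters, matrix weighted bounds have been proved one class of operators at a time. Examples are biparameter Journé operators [DKPS, V] and paraproducts [KS].

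The introduction of [CS] poses three problems.

1. Is the Zygmund basis a matrix Muckenhoupt basis?
2. Does off-diagonal extrapolation reach every $W\in\mathcal A_{p,q}$? The theorem in [CS] reaches only the smaller class $W^r\in\mathcal A_{q/r}$, even for cubes.
3. Is every Muckenhoupt basis a matrix Muckenhoupt basis?

### 1.3 New results

A *seminorm function* is a family $F=(F_e)_{e\in\mathbb R^d}$ of measurable functions such that $e\mapsto F_e(x)$ is a seminorm for every $x$. Equivalently, it is the support function of a convex body valued function. Put
$$|WF|(x)=\sup_{|v|=1}F_{W(x)^*v}(x).$$
The basic example is $F_e=|f\cdot e|$, for which $|WF|=|Wf|$. Throughout, $\phi$ is a positive nondecreasing function.

**Theorem A.** *Let $\mathcal B$ be regular. Let $r>0$, $\alpha\ge0$, $r\le q_0\le\infty$ and $1/p_0=1/q_0+\alpha$. Suppose that the seminorm functions $F,G$ satisfy*
$$\|wF_e\|_{q_0}\le\phi([w]_{q_0;r})\,\|wG_e\|_{p_0}\tag{2}$$
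*for every $e\in\mathbb R^d$ and every scalar weight $w$ with $[w]_{q_0;r}<\infty$. Let $r<q<\infty$ and $1/p=1/q+\alpha$. Then every matrix weight with $[W]_{q;r}\le K$ satisfies*
$$\big\||WF|\big\|_q\le C\phi(C)\,\big\||WG|\big\|_p,$$
*where $C$ depends only on $\mathcal B,d,K$ and the exponents.*

The main case is $r=1$, $\alpha=0$. It shows that a linear operator with scalar $A_{p_0}$ bounds for a multiparameter basis, or for the Zygmund basis, has all the corresponding matrix $\mathcal A_p$ bounds. Even for cubes, Theorem A goes beyond the results above, because it applies to arbitrary pairs of functions and solves Problem 2 (Corollary 6).

**Theorem B.** *Every regular basis, in particular the Zygmund basis, is a matrix Muckenhoupt basis.*

**Theorem C.** *There are a Muckenhoupt basis in $\mathbb R$, a $2\times2$ weight $W\in\mathcal A_2$, and a linear operator $T$ with $|Tf|\le Mf$, such that $M_W$ and $WTW^{-1}$ are both unbounded on $L^2$.*

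Thus Problem 1 has a positive answer and Problem 3 a negative one. Moreover, (RH) cannot be omitted from Theorem A or Theorem B. We make no claim of sharp dependence on $K$.

### 1.4 The idea

Kakaroumpas and Soler i Gibert [KS], following a suggestion of Treil, encode an $\ell^s$ norm as the size of a single convex body. They verify their inequality in $L^s$, where Fubini's theorem separates the terms, and then extrapolate.

We run this idea backwards. We write the size $|WF|$ of a single convex body as an $L^s$ norm, over directions $e$, of scalar weighted quantities $w_eF_e$. The change of variables on the sphere distorts the weights by a power $d/s$ of a condition number. For large $s$, (RH) absorbs this distortion. Fubini's theorem in $L^s$ and extrapolation then finish the proof.

## 2. Scalar extrapolation

The case $d=1$ of Theorem A is essentially known; see [CMP, D]. We include the short proof.

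**Lemma 1.** *Let $\mathcal B$ be a Muckenhoupt basis, with exponents as in Theorem A. Suppose that $f,g\ge0$ satisfy $\|wf\|_{q_0}\le\phi([w]_{q_0;r})\|wg\|_{p_0}$ whenever $[w]_{q_0;r}<\infty$. If $[v]_{q;r}\le K$, then $\|vf\|_q\le C\phi(C)\|vg\|_p$.*

*Proof.* Taking $r$-th powers of the functions and weights reduces to $r=1$. By enlarging $g$ slightly and scaling, we may assume $g>0$ and $\|vg\|_p=1$. Let $\gamma>0$ satisfy $\|\gamma/v\|_{q'}=1$.

By (1), $M$ is bounded in the norms $\|v\,\cdot\|_q$ and $\|v^{-1}\cdot\|_{q'}$, say by $C_0$. Apply $\sum_{j\ge0}(2C_0)^{-j}M^j$ to $(vg)^{p/q}/v$ and to $\gamma$. This gives respective majorants $U$ and $V$ with
$$\|vU\|_q\le2,\qquad \|V/v\|_{q'}\le2,\qquad MU\le2C_0U,\qquad MV\le2C_0V.$$
Hence $\int UV\le4$, and $w=V^{1/q_0}U^{-1/q_0'}$ satisfies $[w]_{q_0;1}\le2C_0$.

Since $q/p=1+q\alpha$, we have $wg\le(UV)^{1/q_0}(vU)^{q\alpha}$. Hölder's inequality gives $\|wg\|_{p_0}\le4^{1/q_0}2^{q\alpha}$. Finally, $V=w(UV)^{1/q_0'}$, so
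$$\int f\gamma\le\int fV\le4^{1/q_0'}\|wf\|_{q_0}\le 4\cdot2^{q\alpha}\phi(2C_0).$$
Take the supremum over $\gamma$. ∎

## 3. The maximal theorem

In Sections 3 and 4, $\mathcal B$ is regular and $[W]_{q;r}\le K$. All constants, including the auxiliary exponents, depend only on $\mathcal B,d,K$ and the given exponents. For $\varepsilon>0$ put
$$\rho(x,y)=k(x,y)^{1+\varepsilon}k(y,x)^\varepsilon.$$
We have $k(x,y)\le k(x,z)k(z,y)$, and the same inequality holds for $\rho$. Also $k(x,y)k(y,x)\ge1$, so $k\le\rho$.

**Lemma 2.** *There are $\beta>\tilde q$, $\varepsilon_0>0$ and $C$ such that, for $0<\varepsilon\le\varepsilon_0$, every $B\in\mathcal B$ contains a point $z_B$ with*
$$\langle\rho(\cdot,z_B)\rangle_{q,B}\le C,\qquad\langle\rho(z_B,\cdot)\rangle_{\beta,B}\le C.\tag{3}$$

*Proof.* All averages are over $B$. Let $a=\min(q,\tilde q)$ and $\psi(x)=\langle k(x,\cdot)\rangle_{\tilde q}$. Then $\langle\psi\rangle_q\le K$, and the mean of $k^a$ over $B\times B$ is at most $K^a$. So some $z\in B$ satisfies
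$$\psi(z)^a+\langle k(\cdot,z)\rangle_a^a\le2K^a.$$
Take the $L^{a/2}$ mean in $y$ of $k(x,z)\le k(x,y)k(y,z)$. This gives $k(x,z)\le2^{1/a}K\psi(x)$. Therefore $\langle k(\cdot,z)\rangle_q\le C$ and $\langle k(z,\cdot)\rangle_{\tilde q}\le C$.

Both $w=k(\cdot,z)$ and $w=1/k(z,\cdot)$ satisfy $w(x)/w(y)\le k(x,y)$, and hence $[w]_{q;r}\le K$. By (1) and (RH), there is $\lambda>1$ such that
$$\langle k(\cdot,z)\rangle_{\lambda^2q}\le C,\qquad\langle k(z,\cdot)\rangle_{\lambda^2\tilde q}\le C.$$
For all sufficiently small $\varepsilon$,
$$\frac{1+\varepsilon}{\lambda^2q}+\frac{\varepsilon}{\lambda^2\tilde q}\le\frac1q,\qquad \frac{1+\varepsilon}{\lambda^2\tilde q}+\frac{\varepsilon}{\lambda^2q}\le\frac1{\lambda\tilde q}.$$
Hölder's inequality gives (3) with $z_B=z$ and $\beta=\lambda\tilde q$. ∎

From now on, fix $\varepsilon\le\min(\varepsilon_0,1)$ so small that
$$s:=d/\varepsilon>\max(q,2).$$
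Call a scalar weight $w$ *subordinate* if $w(x)\le\rho(x,y)w(y)$ for all $x,y$. Comparing $w$ with $w(z_B)$ and using (3), we obtain
$$[w]_{q;r}\le C\quad\text{for every subordinate }w.\tag{4}$$

The next lemma replaces the stopping time argument of Christ and Goldberg [CG, G]. It groups the sets according to the value of $W$ at $z_B$, so it needs no information about how they intersect.

**Lemma 3.** *Let $\mathcal F\subset\mathcal B$ be finite, with union $\Omega$. Then*
$$\int\max_{B\in\mathcal F}\mathbf 1_B(x)\rho(x,z_B)^q\,dx\le C|\Omega|.$$

*Proof.* Put $\Delta(x,y)=\max(k(x,y),k(y,x))$. By (3) and Chebyshev's inequality, there is a constant $R\ge1$ such that $\Delta(\cdot,z_B)\le R$ on at least half of each $B$.

Choose a maximal subset $\{z_i\}$ of $\{z_B:B\in\mathcal F\}$ with $\Delta(z_i,z_j)>2$ for $i\ne j$. Define
$$\mathcal F_i=\{B\in\mathcal F:\Delta(z_B,z_i)\le2\},\qquad E_i=\{x\in\Omega:\Delta(x,z_i)\le2R\}.$$
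The families $\mathcal F_i$ cover $\mathcal F$. If $B\in\mathcal F_i$, then $|B\cap E_i|\ge|B|/2$ and $\rho(\cdot,z_B)\le8\rho(\cdot,z_i)$.

The sets $E_i$ have bounded overlap. Indeed, fix $x$, and for each $i$ with $x\in E_i$ put $X_i=W(z_i)W(x)^{-1}$. Then $\|X_i^{\pm1}\|\le2R$. For $i\neq j$,
$$2<\Delta(z_i,z_j)=\max\big(\|X_iX_j^{-1}\|,\|X_jX_i^{-1}\|\big)\le1+2R\|X_i-X_j\|.$$
So the $X_i$ are $(2R)^{-1}$-separated points of a ball of radius $2R$ in a normed space of dimension $d^2$. There are at most $(1+8R^2)^{d^2}$ of them.

The weight $\rho(\cdot,z_i)$ is subordinate. By (1) and (4), $u_i=\rho(\cdot,z_i)^q$ satisfies $[u_i]_{A_{q/r}}\le C$. Also $u_i\le C$ on $E_i$. By the Muckenhoupt property, the integral in the lemma is at most
$$C\sum_i\int(M\mathbf 1_{E_i})^{q/r}u_i\le C\sum_i\int_{E_i}u_i\le C\sum_i|E_i|\le C|\Omega|.\qquad∎$$

**Proposition 4.** *The operator $\mathcal Mh(x)=\sup_{x\in B\in\mathcal B}\langle\rho(x,\cdot)h\rangle_{r,B}$ satisfies $\|\mathcal Mh\|_q\le C\|h\|_q$.*

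*Proof.* Fix $h\in L^q$. By Fatou's lemma, $\mathbf 1_B(x)\langle\rho(x,\cdot)h\rangle_{r,B}$ is a lower semicontinuous function of the pair $(x,W(x))$. By Lindelöf's theorem, a countable subfamily of $\mathcal B$ gives the same supremum. Thus $\mathcal Mh$ is measurable, and it suffices to bound the maximum over a finite family $\mathcal F$.

Define $m$ by $1/m=1/r-1/\beta$. Since $\beta>\tilde q$, we have $m<q$. Hölder's inequality and (3) give
$$\langle\rho(x,\cdot)h\rangle_{r,B}\le C\rho(x,z_B)\langle h\rangle_{m,B}.$$
For $j\in\mathbb Z$, apply Lemma 3 to the sets $B\in\mathcal F$ with $2^j<\langle h\rangle_{m,B}\le2^{j+1}$. Their union lies in $\{M(|h|^m)>2^{jm}\}$. Summing over $j$,
$$\int\max_{B\in\mathcal F}\mathbf 1_B(x)\langle\rho(x,\cdot)h\rangle_{r,B}^q\,dx\le C\sum_j2^{jq}\big|\{M(|h|^m)>2^{jm}\}\big|\le C\int M(|h|^m)^{q/m}.$$
This is at most $C\|h\|_q^q$, because $q/m>1$. ∎

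**Proof of Theorem B.** Take $r=1$. Since $k\le\rho$, we have $M_Wf\le\mathcal M|f|$. ∎

## 4. Proof of Theorem A

**Step 1: the matrix norm as an $L^s$ norm.** Let $\omega$ be the uniform probability measure on the unit sphere $\mathbb S\subset\mathbb R^d$. For $e\in\mathbb S$ define
$$w_e(x)=|(W(x)^*)^{-1}e|^{-1-d/s}\,|\det W(x)|^{-1/s}.$$
We claim that every seminorm function satisfies
$$d^{-1/2}|WF|(x)\le\Big(\int_{\mathbb S}\big(w_e(x)F_e(x)\big)^s\,d\omega(e)\Big)^{1/s}\le|WF|(x).\tag{5}$$

Let $N$ be a seminorm and $A$ an invertible matrix. Compute $\int_{\mathbb R^d}N(A\zeta)^s\exp(-|\zeta|^2)\,d\zeta$ in polar coordinates, before and after the substitution $\eta=A\zeta$. This gives the classical formula
$$\int_{\mathbb S}N(Av)^s\,d\omega(v)=|\det A|^{-1}\int_{\mathbb S}N(e)^s|A^{-1}e|^{-s-d}\,d\omega(e).$$
Take $A=W(x)^*$ and $N(e)=F_e(x)$. The middle term of (5) is then the $L^s(\omega)$ norm of $v\mapsto N(Av)$. The maximum of this function on $\mathbb S$ is $|WF|(x)$, which proves the upper bound.

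By Hahn–Banach, $N(Av)\ge|WF|(x)\,|v\cdot\xi|$ for some unit vector $\xi$ and all $v$. The lower bound follows because $s\ge2$ and $\int|v\cdot\xi|^2d\omega(v)=1/d$.

**Step 2: each $w_e$ is subordinate.** We have
$$|(W(y)^*)^{-1}e|\le k(x,y)\,|(W(x)^*)^{-1}e|,\qquad\frac{|\det W(y)|}{|\det W(x)|}\le k(y,x)^d.$$
Since $d/s=\varepsilon$, it follows that $w_e(x)/w_e(y)\le\rho(x,y)$.

**Step 3: one majorant for all directions.** Assume $|WG|\in L^p$. By homogeneity, it suffices to prove $\||WF|\|_q\le C\phi(C)$ whenever $|WG|\le h$ for some $h>0$ with $\|h\|_p=1$.

By Proposition 4, the sublinear operator $\mathcal Sg=(\mathcal M(|g|^{1/r}))^r$ is bounded on $L^{q/r}$, say by $C_0$. Define $H$ by Rubio de Francia's iteration,
$$H^r=\sum_{j\ge0}(2C_0)^{-j}\mathcal S^j(h^{pr/q}).$$
Then $0<H<\infty$ almost everywhere, and
$$|WG|\le H^{q/p},\qquad\|H\|_q\le2^{1/r},\qquad\mathcal MH\le CH.\tag{6}$$
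Put $h_e=H/w_e$. By Step 2, for $x\in B$,
$$\langle h_e\rangle_{r,B}\le w_e(x)^{-1}\mathcal MH(x)\le Ch_e(x).\tag{7}$$

Let $\theta=q/s\in(0,1)$ and
$$v_e=w_eH^{\theta-1}=w_e^\theta h_e^{\theta-1}.$$
Note that $1/\tilde s:=1/r-1/s=\theta/\tilde q+(1-\theta)/r$. By (7) and Hölder's inequality, respectively,
$$\langle v_e\rangle_{s,B}\le C\langle w_e\rangle_{q,B}^\theta\langle h_e\rangle_{r,B}^{\theta-1},\qquad\langle v_e^{-1}\rangle_{\tilde s,B}\le\langle w_e^{-1}\rangle_{\tilde q,B}^\theta\langle h_e\rangle_{r,B}^{1-\theta}.$$
Multiplying these and using (4), we get $[v_e]_{s;r}\le C$ uniformly in $e$.

**Step 4: integration over directions.** Let $1/p_1=1/s+\alpha$, so that $p_1\le s$. By (2) and Lemma 1, applied with $s$ in place of $q$,
$$\|v_eF_e\|_s\le C\phi(C)\|v_eG_e\|_{p_1}.$$
Take $L^s(d\omega(e))$ norms. Use Fubini's theorem on the left, Minkowski's integral inequality on the right, and (5) on both sides. We obtain
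$$\big\|H^{\theta-1}|WF|\big\|_s\le C\phi(C)\big\|H^{\theta-1}|WG|\big\|_{p_1}.$$
Since $\theta-1+q/p=q/p_1$, (6) bounds the last norm by $\|H\|_q^{q/p_1}\le C$. Finally, $1/q=1/s+(1-\theta)/q$, so
$$\big\||WF|\big\|_q\le\big\|H^{\theta-1}|WF|\big\|_s\,\|H\|_q^{1-\theta}\le C\phi(C).\qquad∎$$

## 5. Consequences

**Corollary 5.** *Let $\mathcal B$ be regular and $1\le p_0\le\infty$. Let $T$ be a linear operator on a vector space $\mathcal D$ of measurable functions, and suppose that*
$$\|wTf\|_{p_0}\le\phi([w]_{p_0;1})\|wf\|_{p_0}$$
*for all $f\in\mathcal D$ and all scalar $w\in\mathcal A_{p_0}$. Then $\|WTf\|_p\le C\phi(C)\|Wf\|_p$ for all $1<p<\infty$, $W\in\mathcal A_p$ and $f\in\mathcal D^d$. The functions $f$ and $Tf$ may take values in arbitrary Banach spaces.*

*Proof.* Apply Theorem A to $G_e=\|\sum_j\bar e_jf_j\|$ and $F_e=\|T(\sum_j\bar e_jf_j)\|$. Here $|WG|$ is comparable to $\max_i\|(Wf)_i\|$ with constants depending only on $d$, and likewise for $F$. ∎

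For example, Kurtz's scalar theorem [K] now gives matrix bounds for Marcinkiewicz multipliers on $\mathbb R^n$, for weights over the basis of rectangles. The scalar theorem of [HLMV] gives matrix bounds over the Zygmund basis for its Zygmund singular integrals with decay parameter $1$. The Banach-valued case covers square functions, maximal truncations and variation operators whenever they satisfy the scalar hypothesis.

**Corollary 6 (Problem 2).** *Let $\mathcal B$ be a regular basis covering $\mathbb R^n$. Let $1\le r<\infty$ and $1\le p_0\le q_0\le\infty$ satisfy $1/p_0-1/q_0=1/r'$. Let $T$ be any operator on $\mathbb R^d$-valued functions such that*
$$\|W_0Tf\|_{q_0}\le\phi([W_0^r]_{\mathcal A_{q_0/r}})\|W_0f\|_{p_0}$$
*for all positive definite weights $W_0$ with $W_0^r\in\mathcal A_{q_0/r}$. If $1<p\le q<\infty$, $1/p-1/q=1/r'$ and $W\in\mathcal A_{p,q}$, then $\|WTf\|_q\le C\phi(C)\|Wf\|_p$ for all $f\in L_c^\infty$.*

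*Proof.* Let $P$ be the orthogonal projection onto a unit vector $e$, and let $[w]_{q_0;r}<\infty$. For $\eta>0$ take $W_0=w\,(P+\eta(I-P))$. The constant matrix cancels in the characteristic, so $[W_0^r]_{\mathcal A_{q_0/r}}=[w]_{q_0;r}^r$.

Since $w\in L^{p_0}_{\rm loc}$, we may let $\eta\to0$. This gives (2) for $F_e=|Tf\cdot e|$ and $G_e=|f\cdot e|$, with $\phi(t^r)$ in place of $\phi(t)$. Apply Theorem A with $\alpha=1/r'$. ∎

The next corollary extends the Bloom upper bound, known for biparameter Journé operators [HPW], to every linear operator with the scalar weighted bounds.

**Corollary 7.** *Let $\mathcal B$ be a multiparameter basis or the Zygmund basis, and let $T$ be as in Corollary 5. Let $1<p<\infty$, let $u,v\in\mathcal A_p$ be scalar weights, and put $\nu=u/v$. Suppose that $\int_B|b-b_B|\le\int_B\nu$ for all $B\in\mathcal B$, where $b_B$ is the mean of $b$ on $B$. Then*
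$$\|v\,[b,T]f\|_p\le C\phi(C)\|uf\|_p\qquad(f,\,bf\in\mathcal D).$$

*Proof.* We use the block matrix device of [IPT]. Put
$$W=\begin{pmatrix}v&vb\\0&u\end{pmatrix},\qquad\text{so that}\quad k(x,y)\le\frac{v(x)}{v(y)}+\frac{u(x)}{u(y)}+\frac{v(x)|b(x)-b(y)|}{u(y)}.$$
Fix $B$ and work in its dyadic tree. By [LOR, Lemma 5.1], there is a sparse family $\mathcal P$ in this tree such that, almost everywhere on $B$,
$$|b-b_B|\le C\sum_{P\in\mathcal P}\langle b-b_P\rangle_{1,P}\mathbf 1_P\le C\sum_{P\in\mathcal P}\langle\nu\rangle_{1,P}\mathbf 1_P.$$
Dyadic sparse operators are bounded for Muckenhoupt weights. Using the weights $v\in\mathcal A_p$ and $u^{-1}\in\mathcal A_{p'}$, we get
$$\langle v(b-b_B)\rangle_{p,B}\le C\langle u\rangle_{p,B},\qquad\langle u^{-1}(b-b_B)\rangle_{p',B}\le C\langle v^{-1}\rangle_{p',B}.$$
Since $|b(x)-b(y)|\le|b(x)-b_B|+|b(y)-b_B|$, it follows that $[W]_{p;1}\le C$.

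Apply Corollary 5 to $g=(-bf,f)$. Then $Wg=(0,uf)$, and the first component of $WTg$ is $v[b,T]f$. ∎

## 6. Proof of Theorem C

For each integer $D\ge2$ we construct a basis, a matrix weight and an operator on a finite union of intervals. The scalar bounds and the matrix $\mathcal A_2$ characteristic will be uniform in $D$, while
$$\|WTW^{-1}\|_{2\to2}\ge\sqrt D/4,\qquad\|M_W\|_{2\to2}\ge\sqrt D/4.$$
Placing these examples in disjoint parts of $\mathbb R$, with $W$ equal to the identity elsewhere, proves the theorem.

### 6.1 The basis

Put
$$L=2^{D^2},\qquad N=4^L,\qquad\tau=2^{-N^2}.$$
There are $N$ *words* $a\in\{0,1\}^{2L}$. A *cylinder* $I$ of depth $j$ is the set of words with prescribed first $j$ digits. Its *sibling* $I^*$ is obtained by changing the $j$-th digit.

A *label* is a pair $y=(I,A)$, where $I$ is a cylinder of depth $j\in\{1,\dots,L\}$ and $A\subset I$ has $D$ elements. There are at most $L2^N$ labels. Write $a\sim y$ if $a\in A$, and set
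$$\pi_y=\frac1L\binom{\#I-1}{D-1}^{-1}\ge\frac{2^{-N}}L.$$
For fixed $a$, the labels $y\sim a$ of each depth have total $\pi$-mass $1/L$. Hence
$$\sum_{y\sim a}\pi_y=1,\qquad\sum_y\pi_y=N/D.\tag{8}$$

Choose the following pairwise disjoint open intervals:

* for each word $a$, an interval $Q_a$ of length $1$;
* for each label $y=(I,A)$, intervals $P_y$ and $P_{y,a}$ $(a\in A\cup I^*)$, all of a small length $m$.

Inside each $Q_a$ choose pairwise disjoint open intervals $J_{y,a}$, one for each label $y=(I,A)$ with $a\in A\cup I^*$, such that
$$|J_{y,a}|=\pi_y/2\quad\text{if }a\in A,\qquad|J_{y,a}|=\tau^2\quad\text{if }a\in I^*.$$
They fit, by (8) and the inequality $L2^N\tau^2<1/2$.

The basis consists of four kinds of sets.

1. The open dyadic subintervals of each $Q_a$, including $Q_a$.
2. The sets $J_{y,a}\cup P_{y,a}$.
3. For each label $y=(I,A)$, the unions of two consecutive terms of this list: first $P_y$, then the $P_{y,a}$ with $a\in A$, then those with $a\in I^*$.
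4. The sets $B_a=Q_a\cup\bigcup_{y\sim a}P_y$.

Take $m$ so small that $m\le|J_{y,a}|$ and $|B_a|\le2$ in all cases. One more smallness condition is imposed below. Define
$$Tf=\sum_a\mathbf 1_{Q_a}\frac1{|B_a|}\int_{B_a}f.$$
Then $|Tf|\le Mf$ and $|WT(W^{-1}g)|\le M_Wg$.

### 6.2 The matrix weight

Let $\xi(a)=\sum_{i=1}^{2L}a_i\tau^i$. For a label $y=(I,A)$ of depth $j$, fix $a_y\in I^*$ and put $\Lambda_y=(\pi_y/m)^{1/2}$. Set $W=W_a$ on $Q_a$, and $W=W_y$ on $P_y$ and on all the $P_{y,a}$, where
$$W_a=\begin{pmatrix}1&\xi(a)\\0&\tau^{L+1}\end{pmatrix},\qquad W_y^{-1}=\Lambda_y\begin{pmatrix}\tau&-\tau^{-j}\xi(a_y)\\0&\tau^{-j}\end{pmatrix}.$$
Then
$$W_aW_y^{-1}=\Lambda_y\begin{pmatrix}\tau&c_{a,y}\\0&\tau^{L+1-j}\end{pmatrix},\qquad c_{a,y}=\tau^{-j}\big(\xi(a)-\xi(a_y)\big).$$
If $a\in I$, then $1/2\le|c_{a,y}|\le2$, and the sign $\kappa_y$ of $c_{a,y}$ does not depend on $a$. If $a\in I^*$, then $|c_{a,y}|\le2\tau$. Consequently
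$$m\|W_aW_y^{-1}\|^2\le\begin{cases}9\pi_y,&a\in I,\\9\tau^2,&a\in I^*.\end{cases}\tag{9}$$
As $m\to0$ we have $W_y\to0$. So we may also require $\|W_yW_a^{-1}\|\le1$ for all $a,y$.

The weight is constant on sets of kinds 1 and 3. Let $B$ be of kind 2 or 4, and pick $z\in B\cap Q_a$ for the corresponding word $a$. Then $k(\cdot,z)\le1$ on $B$. By (8) and (9), $\langle k(z,\cdot)\rangle_{2,B}^2\le19$. Therefore $[W]_{2;1}\le\sqrt{19}$.

Let $g=(0,\kappa_y\Lambda_y)$ on each $P_y$, and $g=0$ elsewhere. By (8), $\|g\|_2^2=N/D$. On $Q_a$, the first component of $WT(W^{-1}g)$ equals
$$\frac1{|B_a|}\sum_{y\sim a}\pi_y|c_{a,y}|\ge\frac14.$$
Thus $\|WT(W^{-1}g)\|_2^2\ge N/16$. This proves both lower bounds.

### 6.3 The scalar bounds

Let $1<t<\infty$, $[u]_{A_t}\le K$ and $\sigma=u^{1-t'}$. Constants now depend only on $t$ and $K$. For $E\subset B\in\mathcal B$, Hölder's inequality gives
$$u(B)\Big(\frac1{|B|}\int_E|f|\Big)^t\le K\Big(\frac{\sigma(E)}{\sigma(B)}\Big)^{t-1}\int_E|f|^tu.\tag{10}$$

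The dyadic Muckenhoupt theorem handles the sets of kind 1. The sets of kinds 2 and 3 have overlap at most $3$, so (10) with $E=B$ handles them. The sets $B_a$ have overlap at most $D$, so (10) also handles them when $D\le D_0(t,K)$. For larger $D$ we use the following claim.

**Claim.** *If $D>D_0(t,K)$, there are partitions $B_a=B_a'\cup B_a''$ such that the sets $B_a'$ have overlap at most $2$ and $\sigma(B_a'')\le2^{-D}\sigma(B_a)$.*

Given the claim, (10) yields
$$\sum_au(B_a)\langle f\rangle_{1,B_a}^t\le2^{t-1}K\big(2+D2^{-D(t-1)}\big)\int|f|^tu.$$
This bound is uniform in $D$, so only the claim remains.

*Proof of the claim.* Since $\sigma\in A_{t'}$, we have $\sigma(B)\le C\sigma(E)$ whenever $E\subset B\in\mathcal B$ and $|E|\ge|B|/2$. The dyadic reverse Hölder inequality gives $\eta>0$ such that $\sigma(E)\le C|E|^\eta\sigma(Q_a)$ for all measurable $E\subset Q_a$.

Write $s_a=\sigma(Q_a)$ and $\sigma_y=\sigma(P_y)$. The set $B_a$ gives
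$$\sum_{y\sim a}\sigma_y\le Cs_a.\tag{11}$$
Pass from $P_y$ to $P_{y,a}$ through sets of kind 3, and then to $J_{y,a}$ through a set of kind 2. This takes at most $D+1$ steps if $a\in A$, and at most $N+1$ steps if $a\in I^*$. After enlarging $C$, we obtain
$$\sum_{y\in Y}\sigma_y\le C^D\Big(\sum_{y\in Y}\pi_y\Big)^\eta s_a\qquad\text{for }Y\subset\{y:y\sim a\},\tag{12}$$
$$\sigma_y\le C^N\tau^{2\eta}s_a\qquad\text{for }y=(I,A),\ a\in I^*.\tag{13}$$

*Balanced pairs.* Call a pair $a\sim y$ *balanced* if
$$L^{-1}\le\frac{\sigma_y}{\pi_ys_a}\le L.$$
Divide the words into *bands* $\{a:L^{2l}\le s_a<L^{2l+2}\}$, $l\in\mathbb Z$. The words balanced with a given label lie in at most two bands.

If $D$ is large and $a$ is balanced with $y=(I,A)$, then
$$I^*\text{ contains no word from the band of }a.\tag{14}$$
Otherwise (13) would give $2^{-N}L^{-2}s_a\le\sigma_y\le C^N2^{-2\eta N^2}L^2s_a$, which is false for large $D$.

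*Ordering a band.* Let $S$ be a nonempty set of words. Descend the binary tree, always choosing a child that contains at least as many elements of $S$ as its sibling. This produces cylinders $I_1\supset I_2\supset\cdots$ ending at a word $a\in S$.

The densities $\delta_j=\#(S\cap I_j)/\#I_j$ are nondecreasing and at most $1$. They double at each step where $S\cap I_j^*=\emptyset$. Hence
$$\sum_{j:\ S\cap I_j^*=\emptyset}\delta_j\le2.\tag{15}$$
Starting from a whole band, select a word in this way, remove it, and repeat. Let $S_a$ be the set from which $a$ was selected.

*The partition.* Call a balanced pair $a\sim y=(I,A)$ *principal* if $A\cap S_a=\{a\}$. In that case $a$ is the last word of $A$ to be removed from its band. So each label belongs to at most two principal pairs.

Let $B_a'$ be the union of $Q_a$ and the intervals $P_y$ for which $(a,y)$ is principal. These sets have overlap at most $2$. Put $B_a''=B_a\setminus B_a'$. The labels contributing to $B_a''$ are of three types.

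* Labels with $\sigma_y<\pi_ys_a/L$. By (8), their total $\sigma$-mass is at most $s_a/L$.
* Labels with $\sigma_y>L\pi_ys_a$. By (11), their total $\pi$-mass is at most $C/L$.
* Balanced labels that are not principal. By (14), they occur only at depths $j$ with $S_a\cap I_j^*=\emptyset$. Among the $D$-element subsets of $I_j$ containing $a$, the proportion that contain another element of $S_a$ is at most
$$(D-1)\frac{\#(S_a\cap I_j)-1}{\#I_j-1}\le D\delta_j.$$
By (15), their total $\pi$-mass is at most $2D/L$.

Apply (12) to the last two types. This gives
$$\frac{\sigma(B_a'')}{s_a}\le\frac1L+C^D\Big(\frac{C+2D}{L}\Big)^\eta.$$
Since $L=2^{D^2}$, the right side is at most $2^{-D}$ for large $D$. This proves the claim and Theorem C. ∎
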